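# The tangent half-space principle for Lévy processes, and a conjecture of Bogdan, Grzywny and Ryznar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an integral test under which an arbitrary Lévy process survives near a curved boundary with the same probability, up to absolute constants, as in the tangent half-space. We use it to prove the conjecture of Bogdan, Grzywny and Ryznar on exit times of isotropic Lévy processes from balls, and to extend their estimate to $C^{1,\mathrm{Dini}}$ sets. We also determine the boundary decay for all elliptic Lévy operators of order $\alpha$, without symmetry or homogeneity. Our condition on the boundary is optimal, which answers a question of Grube.

## 1. Introduction

Let $X$ be a nonconstant Lévy process in $\mathbb R^d$, $d\ge2$, with $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. For an open set $D$, let $\tau_D$ be the exit time and $\delta(x)=\operatorname{dist}(x,D^c)$. Let $e_q$ be an independent exponential time of rate $q$, and put
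$$u^q_D(x)=\mathbb P_x(\tau_D>e_q)=q\,\mathbb E_x[\tau_D\wedge e_q].$$

Chen, Kim and Song [CKS2] found the boundary decay for $\Delta^{\alpha/2}+a^\beta\Delta^{\beta/2}$, uniformly in $a$ and without a boundary Harnack principle. They compare the domain with its tangent half-space and show that the thin region between the two causes an integrable error.

We also compare the domain with its tangent half-space. They measure the thin region with the Lévy measure, by applying the generator to a barrier, which requires control of the barrier's derivatives. We measure it with $\int\mathbb P(X_t\in\cdot)\,dt/t$, by counting edges of the convex hull of the path. This requires no regularity of the process.

### 1.1 The best previous results

**Isotropic processes.** If $\psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos\xi\cdot z)\,\nu(dz)$ is radial, put
$$h(r)=\frac{d\sigma^2}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz).$$
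Bogdan, Grzywny and Ryznar [BGR] proved
$$\frac{c}{\sqrt{h(r)h(r-|x|)}}\le \mathbb E_x\tau_{B_r}\le\frac{C(d)}{\sqrt{h(r)h(r-|x|)}},\qquad |x|<r. \tag{1.1}$$
Their lower bound is for unimodal processes satisfying a Harnack-type condition (H) on the derivative of the renewal function. In general $c$ depends on $X$ and $r$, although they obtain $c=c(d)$ for special subordinate Brownian motions. In their introduction they conjecture that **one can take $c=c(d)$ for every isotropic Lévy process**. To my knowledge this has remained open. For survival estimates under scaling assumptions, see [BGR, GKK].

**Symmetric operators of order $\alpha$.** Let $J$ be a random variable with $\mathbb P(J>\lambda)=\lambda^{-\alpha}$ for $\lambda\ge1$, and put $\Theta_\alpha(a)=\mathbb E[1\wedge aJ]$. For $a\le1$ this is comparable to $a^\alpha$, $a\log(e/a)$ or $a$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

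For symmetric *stable* operators, Grube [G] proved the decay $\delta^{\alpha/2}$ in $C^{1,\omega}$ sets with
$$\int_0^1\Theta_\alpha(\omega(r))\,\frac{dr}r<\infty. \tag{1.2}$$
He asked whether this condition is necessary [G, Remark 1.6]. For stable kernels comparable to $|z|^{-d-\alpha}$, the ordinary Dini condition is optimal [CS]. Extending [RW], Grube and Ros-Oton [GR] recently treated all symmetric operators with $\psi\asymp|\xi|^\alpha$, under the stronger condition $\int_0^1\omega(r)^{\alpha/2}dr/r<\infty$.

**Nonsymmetric operators.** For strictly stable operators, direction-dependent boundary exponents were found in [DRSV, J]. Leżaj [L] factorized the Dirichlet heat kernel in terms of survival probabilities.

### 1.2 New results

A *modulus* is a bounded, continuous, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes exactly at $0$. It is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$. Given a unit vector $n$, write points as $w+yn$ with $w\perp n$, and write $X_t=W_t+Y_tn$. Put
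$$\Omega_-=\{y>|w|\omega(|w|)\}\ \subset\ H=\{y>0\}\ \subset\ \Omega_+=\{y>-|w|\omega(|w|)\}.$$

An open set $D\ne\mathbb R^d$ is *$C^{1,\omega}$ at scale $R$* if each $z\in\partial D$ has a unit vector $n$ with
$$\Omega_-\cap B_R\subset(D-z)\cap B_R\subset\Omega_+,$$
where $\Omega_\pm$ are built from the modulus $\omega(\cdot/R)$. If $z$ is a boundary point nearest to $x\in D$, the second inclusion applied to $B(x,\delta(x))$ forces $x=z+\delta(x)n$. We call this vector $n(x)$. A ball of radius $R$ is $C^{1,\omega}$ at scale $R$ with $\omega(r)=r\wedge1$.

**Theorem 1.** *Let $X$ be any isotropic Lévy process, and let $D$ be $C^{1,\omega}$ at scale $R$ with $\omega$ Dini. Then*
$$\mathbb P_x(\tau_D>t)\asymp1\wedge\frac1{\sqrt{t\,h(\delta(x))}},\qquad x\in D,\quad 0<t\le\frac{\varepsilon}{h(R)},$$
*where $\varepsilon>0$ and the constants depend only on $d$ and $\omega$. If $D$ is bounded, then*
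$$\mathbb E_x\tau_D\asymp\big(h(R)\,h(\delta(x))\big)^{-1/2},$$
*with constants that also depend on $\operatorname{diam}(D)/R$. In particular, (1.1) holds with $c=c(d)$.*

The main tool applies to every Lévy process. Let $A=4\sqrt d$, let $U$ be uniform on $(0,1)$ and independent of everything else, and put
$$\beta(t)=\mathbb P\big(W_t\ne0,\ |Y_t|\le A|W_t|\,\omega(A|W_t|/U)\big),\qquad I(q)=\int_0^\infty e^{-qt}\beta(t)\,\frac{dt}t.$$

**Theorem 2 (tangent half-space principle).** *If $I(q)\le1/(12d)$, then for all $\delta>0$,*
$$\tfrac1{22}\,u_H^q(\delta n)\le u^q_{\Omega_-}(\delta n)\le u^q_{\Omega_+}(\delta n)\le6\,u^q_H(\delta n).$$

Next we drop isotropy and symmetry, and assume only that, for some $0<\alpha_0\le\alpha\le2$,
$$\operatorname{Re}\psi(\xi)\ge\Lambda^{-1}|\xi|^{\alpha_0}-\Lambda,\qquad|\psi(\xi)|\le\Lambda(1+|\xi|^\alpha). \tag{1.3}$$
Write $\Psi_n(r)=\sup_{|\lambda|\le1/r}|\psi(\lambda n)|$.

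**Theorem 3.** *Assume (1.3), and let $D$ be bounded and $C^{1,\omega}$ at scale $R$.*

*(a) If $\alpha_0=\alpha$ and (1.2) holds, then*
$$\mathbb E_x\tau_D\asymp\exp\Big(-\int_{1\wedge\delta(x)^\alpha}^1\mathbb P\big(X_t\cdot n(x)<0\big)\frac{dt}t\Big).$$

*(b) If $\omega(r)\le\Lambda r^\gamma$ with $(1+\gamma)\alpha_0>\alpha$, then $\mathbb E_x\tau_D\asymp u^1_H(\delta(x)n(x))$, where $H$ has normal $n(x)$. For symmetric $X$ this is comparable to $1\wedge\Psi_{n(x)}(\delta(x))^{-1/2}$.*

*The constants depend on $X$ only through $\alpha_0,\alpha,\Lambda$.*

For symmetric $X$, part (a) gives the decay $\delta^{\alpha/2}$ of [GR] under the weaker condition (1.2). We do not address the boundary Harnack principle also proved there.

In $C^{1,1}$ sets, part (b) covers $\Delta^{\alpha_0/2}+b\cdot\nabla$ with constant $b$ and $1/2<\alpha_0<1$. It also covers $-\sum_i(-\partial_i^2)^{\alpha_i/2}$ with $\max\alpha_i<2\min\alpha_i$, for which it gives
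$$\mathbb E_x\tau_D\asymp\Big(\sum_i|n_i(x)/\delta(x)|^{\alpha_i}\Big)^{-1/2}.$$

The next theorem answers Grube's question: no concave modulus violating (1.2) can be allowed.

**Theorem 4.** *Let $X$ have i.i.d. symmetric $\alpha$-stable coordinates, $0<\alpha<2$, and let $n$ be the last coordinate vector. Let $\omega\le1$ be a concave modulus violating (1.2), and put $G(r)=\int_0^r\omega$. Let $D$ be a bounded open set. As $\delta\downarrow0$:*

- *if $D$ coincides near $0$ with $D_+=\{y>-G(|w|)\}$, then $\delta^{-\alpha/2}\,\mathbb E_{\delta n}\tau_D\to\infty$;*
- *if $D$ coincides near $0$ with $D_-=\{y>G(|w|)\}$, then $\delta^{-\alpha/2}\,\mathbb E_{\delta n}\tau_D\to0$.*

Here the gradient of $w\mapsto G(|w|)$ has modulus of continuity at most $C\omega$.

Finally, we obtain a nonsymmetric counterpart of the heat kernel estimates of [CKS1, CKS2].

**Corollary 5.** *Let $X$ be strictly $\alpha$-stable, $0<\alpha<2$, with Lévy density comparable to $|z|^{-d-\alpha}$, and without drift if $\alpha=1$. Let $D$ be $C^{1,\omega}$ at scale $R$ with $\omega$ Dini. Put $\varrho(x)=\mathbb P(X_1\cdot n(x)<0)$. There is $t_0>0$ such that, for $t\le t_0$ and $x,x'\in D$, the Dirichlet heat kernel satisfies*
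$$p_D(t,x,x')\asymp\Big(1\wedge\frac{\delta(x)^\alpha}t\Big)^{\varrho(x)}\Big(1\wedge\frac{\delta(x')^\alpha}t\Big)^{1-\varrho(x')}\Big(t^{-d/\alpha}\wedge\frac t{|x-x'|^{d+\alpha}}\Big).$$

**Borrowed ideas.** The edge count in Lemma 6 is Baxter's [B]. Splitting at the minimum is classical [GP], and the renewal times in Proposition 7 adapt those of Greenwood and Shaked [GS]. Integral tests for the convex hull of the graph of a one-dimensional Lévy process appear in [BGM].

## 2. Proof of Theorem 2

We first treat an arbitrary random walk $S_k=W_k+Y_kn$ with $S_0=0$. Let $N$ be independent of it, with $\mathbb P(N\ge k)=s^k$ for some $0<s<1$. Let $\rho$ be the first index minimizing $Y_k$ over $0\le k\le N$. Define $\beta_k$ like $\beta(t)$, with $S_k$ in place of $X_t$, and put
$$g(r)=r\omega(r),\qquad K=\{y\ge g(2|w|)\},\qquad\eta(s)=2(d-1)\sum_{k\ge1}\frac{s^k}k\beta_k.$$

**Lemma 6.** *The event $\mathcal E=\{S_k-S_\rho\in K\text{ for all }k\le N\}$ has probability at least $1-\eta(s)$.*

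*Proof.* **Reduction to general position.** We have $K\cap\{y\le0\}=\{0\}$. Hence $\mathcal E$ is the event that some $m\le N$ satisfies $S_k-S_m\in K$ for all $k\le N$. This is a closed condition on the path.

Replace $Y_k$ by $Y_k+\varepsilon B_k$, where $B$ is an independent Gaussian walk. By Fatou's lemma, $\mathbb P(\mathcal E)\ge\limsup_{\varepsilon\to0}\mathbb P(\mathcal E^\varepsilon)$ and $\limsup_{\varepsilon\to0}\beta_k^\varepsilon\le\beta_k$. So it suffices to treat the perturbed walk.

**Counting edges.** Let $Z_k$ be one of the $d-1$ orthonormal coordinates of $W_k$, and put $P_k=(Z_k,Y_k)$. Call $(j,l)$, with $0\le j<l\le N$, an *edge* if $Z_j\ne Z_l$ and all other points $P_k$, $k\le N$, lie strictly above the line through $P_j$ and $P_l$.

Almost surely no three points lie on a nonvertical line. Thus every linear piece of the lower boundary of their convex hull comes from an edge.

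For any $\Phi\ge0$ we claim that
$$\mathbb E\sum_{\text{edges}}\Phi(P_l-P_j)\le\sum_{k\ge1}\frac{s^k}k\,\mathbb E\Phi(P_k). \tag{2.1}$$
Fix $N$ and $k=l-j\le N$. Condition on the block of steps $j+1,\dots,l$, and let $a$ be the slope of its sum.

The conditions on the points outside the block say that $j$ is the unique minimizer of $Y-aZ$ for the walk with the block deleted. That walk is independent of the block, and its law does not depend on $j$. So for each $a$ these probabilities sum over $j$ to at most $1$.

The conditions inside the block hold for at most one of its $k$ cyclic shifts. The shifts have the same law and the same sum, which gives the factor $1/k$. Averaging over $N$ proves (2.1).

**Geometry.** Put $\omega_1(r)=A\omega(Ar)$ and
$$\Phi(z,y)=\mathbf 1_{z\ne0}\,\mathbb P\big(|y|\le|z|\,\omega_1(|z|/U)\big).$$
Then $\mathbb E\Phi(P_k)\le\beta_k$. By (2.1) and Markov's inequality, with probability at least $1-\eta(s)$ we have $\sum_{\text{edges}}\Phi\le1/2$ for all $d-1$ coordinates. Assume this holds.

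Fix $r>0$. An edge with increment $(z,y)$ and $|y/z|\le\omega_1(r)$ has $\Phi\ge1\wedge(|z|/r)$. Such edges therefore have total horizontal length at most $r/2$.

The lower boundary of the hull is a convex graph with its minimum at $P_\rho$. Taking $r=|Z_k-Z_\rho|$, we get
$$Y_k-Y_\rho\ge\tfrac12r\,\omega_1(r).$$
For some coordinate, $r\ge|W_k-W_\rho|/\sqrt d$. The right side is then at least $g(2|W_k-W_\rho|)$. ∎

Put
$$M=\max_{k\le N}(-Y_k),\qquad M_\pm=\max_{k\le N}\big(-Y_k\mp g(|W_k|)\big).$$

**Proposition 7.** *If $\eta(s)\le1/4$, then for every $\delta>0$,*
$$\mathbb P(M_-\le2\delta)\ge\tfrac3{16}\,\mathbb P(M\le\delta),\qquad\mathbb P(M_+\le\delta)\le\tfrac43\,\mathbb P(M\le2\delta). \tag{2.2}$$

*Proof.* Call $k\ge0$ a *ladder time* if $Y_k<Y_j$ for all $j<k$. Call a ladder time *good* if also $S_j-S_k\in K$ for all $j\le k$. For $0<\delta\le\infty$ put
$$V_s(\delta)=\sum_{k\ge0}s^k\,\mathbb P(k\text{ ladder},\,Y_k\ge-\delta),\qquad V^*_s(\delta)=\sum_{k\ge0}s^k\,\mathbb P(k\text{ good},\,Y_k\ge-\delta).$$
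Also put $v_s=V_s(\infty)$, $F_s(\delta)=\mathbb P(M\le\delta)$ and $\pi_s=\mathbb P(S_k\in K\text{ for all }k\le N)$.

We have $\rho=k$ exactly when $k\le N$ is a ladder time and $Y_j\ge Y_k$ for $k\le j\le N$. The Markov property and the lack of memory of $N$ give $F_s(\delta)=V_s(\delta)\,\mathbb P(M=0)$. Taking $\delta=\infty$ shows that $\mathbb P(M=0)=1/v_s$. The same decomposition gives
$$F_s(\delta)=\frac{V_s(\delta)}{v_s},\qquad\mathbb P(\rho\text{ good},M\le\delta)=\frac{V_s^*(\delta)}{v_s},\qquad\mathbb P(\mathcal E,M\le\delta)=V_s^*(\delta)\,\pi_s.$$
On $\mathcal E$ the time $\rho$ is good, and $\mathbb P(\mathcal E)\ge3/4$. Hence
$$\pi_s\ge\frac3{4v_s},\qquad V_s^*(\delta)\ge\big(F_s(\delta)-\tfrac14\big)v_s. \tag{2.3}$$
Since $\eta$ is nondecreasing, (2.3) also holds for every $s'<s$.

**Lower bound.** We claim that $V^*_s(\delta)\ge V_s(\delta)/4$. If $F_s(\delta)\ge1/2$, this follows from (2.3).

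Otherwise, choose $s'<s$ with $F_{s'}(\delta)=1/2$. This is possible because $F_{s'}(\delta)$ is continuous in $s'$ and tends to $1$ as $s'\to0$. Let $N'$ be an independent geometric time with parameter $s'$, and split
$$\sum_ks^k\,\mathbf 1\{k\text{ ladder},\,Y_k\ge-\delta\}$$
into the parts $k\le N'$ and $k>N'$.

The first part has mean at most $V_{s'}(\delta)$. The second vanishes unless $\min_{k\le N'}Y_k\ge-\delta$, an event of probability $1/2$. Given this event, its mean is at most $V_s(\delta)$, by the strong Markov property at the first ladder time after $N'$.

Thus $V_s(\delta)\le V_{s'}(\delta)+V_s(\delta)/2$. Using (2.3) for $s'$,
$$V_s(\delta)\le2V_{s'}(\delta)=v_{s'}\le4V^*_{s'}(\delta)\le4V^*_s(\delta),$$
which proves the claim.

It follows that $\mathbb P(\mathcal E,M\le\delta)\ge\frac3{16}F_s(\delta)$. On this event, for every $k\le N$,
$$g(|W_k|)\le\max\{g(2|W_k-W_\rho|),\,g(2|W_\rho|)\}\le\max\{Y_k+\delta,\,\delta\}\le Y_k+2\delta.$$
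So $M_-\le2\delta$ there.

**Upper bound.** Let $T_0=0$ and
$$T_{l+1}=\inf\{k>T_l:\ Y_{T_l}-Y_k-g(|W_k-W_{T_l}|)>\delta\}.$$
These are renewal times, possibly infinite, and $\{T_1>N\}=\{M_+\le\delta\}$. Therefore
$$\sum_{l\ge0}\mathbb Es^{T_l}=\frac1{1-\mathbb Es^{T_1}}=\frac1{\mathbb P(M_+\le\delta)}.$$

Let $k$ be good, with $T_l\le k<T_{l+1}$. Put $a=Y_{T_l}-Y_k$ and $b=g(|W_k-W_{T_l}|)$. Goodness and $g(2r)\ge2g(r)$ give $a\ge2b$, while $k<T_{l+1}$ gives $a\le\delta+b$. Hence $a\le2\delta$.

Moreover, $k-T_l$ is a ladder time of the walk restarted at $T_l$. By (2.3) and the strong Markov property,
$$\tfrac34v_s\le V_s^*(\infty)\le V_s(2\delta)\sum_{l\ge0}\mathbb Es^{T_l}=\frac{v_s\,F_s(2\delta)}{\mathbb P(M_+\le\delta)}.\qquad∎$$

*Proof of Theorem 2.* Take $S_k=X_{k\ell}$ and $N=\lfloor e_q/\ell\rfloor$, so that $s=e^{-q\ell}$. For any $a>0$,
$$\int_a^{2a}\sum_{k\ge1}\frac{e^{-qk\ell}\beta(k\ell)}k\,\frac{d\ell}\ell=\int_0^\infty e^{-qt}\beta(t)\Big(\sum_{t/(2a)<k\le t/a}\frac1k\Big)\frac{dt}t\le I(q).$$
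So there is a sequence $\ell\to0$ along which $\eta\le2(d-1)I(q)/\log2\le1/4$.

By right-continuity of paths, the three discrete maxima converge almost surely to the corresponding suprema over $0\le t<e_q$. From now on $M$ and $M_\pm$ denote these suprema. The inequalities (2.2) pass to the limit for all but countably many $\delta$. They extend to all $\delta$ by right-continuity of distribution functions.

Write $F(\delta)=F_q^n(\delta)=\mathbb P(M\le\delta)$. The strong Markov property at first passage below $-a$ gives $\mathbb P(a<M\le a+b)\le F(b)$. Hence
$$F(a+b)\le F(a)+F(b),\qquad\tfrac12F(\delta)\le F(\delta/2)\le u^q_H(\delta n)\le F(\delta). \tag{2.4}$$
Consequently,
$$u^q_{\Omega_-}(\delta n)\ge\mathbb P(M_-\le\delta/2)\ge\tfrac3{16}F(\delta/4)\ge\tfrac3{64}\,u_H^q(\delta n),$$
$$u^q_{\Omega_+}(\delta n)\le\mathbb P(M_+\le\delta)\le\tfrac43F(2\delta)\le\tfrac{16}3\,u_H^q(\delta n).\qquad∎$$

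## 3. From paraboloids to domains

Let $\Psi(r)=\sup_{|\xi|\le1/r}|\psi(\xi)|$. Since $\sqrt{|\psi|}$ is subadditive,
$$|\psi(\xi)|\le(1+r|\xi|)^2\Psi(r),\qquad\Psi(\lambda r)\le(1+1/\lambda)^2\Psi(r). \tag{3.1}$$

Fix $f\in C_c^\infty(B_1)$ with $0\le f\le1$ and $f=1$ on $B_{1/2}$. By (3.1) and Fourier inversion, the generator applied to $f(\cdot/r)$ is bounded by $C_d\Psi(r)$. For any stopping time $T$ with finite mean, Dynkin's formula gives
$$\mathbb P_x(|X_T|\ge r)\le C_d\Psi(r)\,\mathbb E_xT,\qquad|x|\le r/2. \tag{3.2}$$
Let $O$ be open and take $T=\tau_{O\cap B_r}\wedge e_q$. On the event $\{\tau_{O\cap B_r}\le e_q<\tau_O\}$ we have $|X_T|\ge r$. Thus
$$u^q_{O\cap B_r}(x)\le u^q_O(x)\le\big(1+C_d\Psi(r)/q\big)\,u^q_{O\cap B_r}(x),\qquad|x|\le r/2. \tag{3.3}$$
The Markov property at $e_q$ also gives
$$q^{-1}u_D^q(x)\le\mathbb E_x\tau_D\le\big(q^{-1}+\sup_v\mathbb E_v\tau_D\big)\,u^q_D(x). \tag{3.4}$$

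Call $X$ *$\Lambda$-isotropic* if $\mathbb P(X_t\in\cdot)\le\Lambda\,\mathbb P(\mathcal OX_t\in\cdot)$ for all $t$, where $\mathcal O$ is an independent uniform rotation. Isotropic processes are $1$-isotropic.

**Proposition 8.** *Let $D$ be $C^{1,\omega}$ at scale $R$. The estimate*
$$u_D^q(x)\asymp F_q^{n(x)}(\delta(x)),\qquad x\in D, \tag{3.5}$$
*holds in each of the following cases.*

*(i) $X$ is $\Lambda$-isotropic, $\omega$ is Dini and $q\ge\Psi(R)$. The constants depend only on $d,\omega,\Lambda$.*

*(ii) The hypotheses of Theorem 3(a) or 3(b) hold and $q\ge1$. The constants depend only on $d,\omega,R$ and the parameters in those hypotheses.*

*Proof.* Form $\beta$ and $I$ with the modulus $\omega(\cdot/R)$. Suppose first that $q\ge\Psi(R)$ and that $I(q)\le1/(12d)$ for every $n$.

If $\delta(x)\le R/2$, then (3.5) follows from Theorem 2, (2.4) and (3.3), centered at the nearest boundary point. If $\delta(x)>R/2$, both sides lie between $u^q_{B_{R/2}}(0)$ and $1$. The former is bounded below by (3.3) with $O=\mathbb R^d$.

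For any random time $\tau$ independent of the exponential times, and any $L\ge1$,
$$\mathbb P(\tau>e_q)\le\mathbb P(\tau>e_{Lq})\le L\,\mathbb P(\tau>e_q).$$
So it suffices to show that, uniformly in $n$ and $X$, we have $I(L\Psi(R))\to0$ in case (i) and $I(L)\to0$ in case (ii), as $L\to\infty$.

(i) A uniform unit vector $\theta$ satisfies $\mathbb P(|\theta\cdot n|\le a)\le C_da$. Conditioning on $|X_t|$ and $U$,
$$\beta(t)\le C\,\mathbb E\,\omega\Big(\frac{A|X_t|}{RU}\Big)=C\int_0^\infty\mathbb P\big(|X_t|\ge rRU/A\big)\,d\omega(r).$$
Apply (3.2) with $T=t$, then (3.1), then the inequality $\int_0^\infty e^{-qt}(1\wedge at)\,dt/t\le2\log(1+a/q)$. This gives
$$I(L\Psi(R))\le C\int_0^\infty\mathbb E\log\Big(1+\frac{(1+A/(rU))^2}L\Big)\,d\omega(r).$$
The right side does not involve $X$ or $R$. It is finite because $\omega$ is bounded and
$$\int_0^1\log(1/r)\,d\omega(r)=\int_0^1\omega(r)\,\frac{dr}r<\infty.$$
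By dominated convergence it tends to $0$.

(ii) Let $t\le1$. By (1.3) and Fourier inversion, $Y_t$ has a density bounded by $Ct^{-1/\alpha_0}$. By (3.2), $\mathbb P(|X_t|\ge r)\le Ct+C(1\wedge tr^{-\alpha})$. Hence, for nondecreasing $\varphi$ with values in $[0,1]$,
$$\mathbb E\varphi(|X_t|)\le Ct+C\,\mathbb E\varphi(t^{1/\alpha}J). \tag{3.6}$$

Write $X_{2t}=X'+X''$ with independent copies of $X_t$. Since $|W_{2t}|\le2\max(|X'|,|X''|)$,
$$\beta(2t)\le2\,\mathbb P\Big(|Y'+Y''|\le2A|X'|\,\omega\Big(\frac{2A|X'|}{RU}\Big)\Big).$$
Condition on $X'$ and $U$, use the density bound for $Y''$, and apply (3.6). With $C_1=1\vee(2A/R)$ we get
$$\beta(2t)\le Ct+Cb(t),\qquad b(t)=\mathbb E\Big[1\wedge t^{1/\alpha-1/\alpha_0}J\,\omega\big(C_1t^{1/\alpha}J/U\big)\Big].$$
By dominated convergence it remains to check that $\int_0^1b(t)\,dt/t<\infty$.

Under the hypotheses of Theorem 3(a), substitute $r=C_1t^{1/\alpha}J/U$ for fixed $J$ and $U$. This yields
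$$\int_0^1b(t)\frac{dt}t\le\alpha\int_0^1\Theta_\alpha(\omega(r))\frac{dr}r+\alpha\,\mathbb E\log(C_1J/U)<\infty.$$

Under those of Theorem 3(b), put $\kappa=(1+\gamma)/\alpha-1/\alpha_0>0$. For small $p>0$,
$$b(t)\le C\,\mathbb E\big(t^\kappa J^{1+\gamma}U^{-\gamma}\big)^p\le Ct^{\kappa p}.\qquad∎$$

## 4. Proofs of Theorems 1 and 3 and Corollary 5

We use the following published results.

**(K1)** [BGR, Proposition 2.6]. If $Y$ is symmetric and not compound Poisson, then $\mathbb P_{\delta n}(\tau_H\ge t)\asymp1\wedge(t\Psi_n(\delta))^{-1/2}$, with absolute constants. Integrating in $t$ and using (2.4) gives
$$F_q^n(\delta)\asymp1\wedge\big(q/\Psi_n(\delta)\big)^{1/2}. \tag{4.1}$$

**(K2)** [BGR, Proposition 2.4] and [P]. For isotropic $X$ we have $\Psi(r)=\Psi_n(r)\asymp h(r)$ and $\mathbb E_0\tau_{B_r}\asymp1/h(r)$, with constants depending only on $d$.

Both (4.1) and $\Psi\asymp h$ extend to compound Poisson processes: add an independent Brownian motion and let its variance tend to $0$.

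**(K3)** The Wiener–Hopf formula [S, §45]. For every Lévy process,
$$-\log\mathbb Ee^{-M/\delta}=\int_0^\infty e^{-qt}\,\mathbb E\big[1-e^{Y_t/\delta};\,Y_t<0\big]\frac{dt}t.$$

**Lemma 9.** *If (1.3) holds with $\alpha_0=\alpha$, then uniformly in $q\ge1$, $\delta>0$ and $n$,*
$$F_q^n(\delta)\asymp\exp\Big(-\int_{\delta^\alpha\wedge(1/q)}^{1/q}\mathbb P(Y_t<0)\,\frac{dt}t\Big).$$

*Proof.* By monotonicity in $\delta$ we may assume $\delta^\alpha\le1/q$. By (2.4),
$$e^{-1}F(\delta)\le\mathbb Ee^{-M/\delta}=\int_0^\infty e^{-v}F(v\delta)\,dv\le2F(\delta).$$
In (K3), the range $t>1/q$ contributes $O(1)$. So does the range $t<\delta^\alpha$, since (3.6) gives
$$\mathbb E[1\wedge|Y_t|/\delta]\le Ct+C\Theta_\alpha(t^{1/\alpha}/\delta).$$
On the remaining range, the integrand differs from $\mathbb P(Y_t<0)$ by at most
$$qt+\mathbb Ee^{-|Y_t|/\delta}\le qt+C\delta t^{-1/\alpha}.$$
The integral of this error against $dt/t$ is $O(1)$. ∎

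**Lemma 10.** *Let $m(t)=1\wedge(a/t)^\theta$, where $0\le\theta\le\theta_0<1$. Suppose that $\mathbb P(\tau>e_q)\asymp m(1/q)$ for $q\ge q_0$. Then $\mathbb P(\tau>t)\asymp m(t)$ for $t\le\varepsilon/q_0$. Here $\varepsilon>0$ and the new constants depend only on $\theta_0$ and the old constants.*

*Proof.* The upper bound, for $t\le1/q_0$, follows from $(1-e^{-1})\mathbb P(\tau>t)\le\mathbb P(\tau>e_{1/t})$. For $\varepsilon<1$ and $t\le\varepsilon/q_0$, it gives
$$c\,\varepsilon^{\theta_0}m(t)\le\mathbb P(\tau>e_{\varepsilon/t})\le\frac\varepsilon t\int_0^t\mathbb P(\tau>v)\,dv+\mathbb P(\tau>t)\le C\varepsilon\,m(t)+\mathbb P(\tau>t).$$
Now choose $\varepsilon$ small. ∎

*Proof of Theorem 1.* Proposition 8(i), (4.1) and (K2) give
$$u_D^q(x)\asymp1\wedge\big(q/h(\delta(x))\big)^{1/2},\qquad q\ge\Psi(R),$$
with constants depending only on $d$ and $\omega$. Lemma 10 gives the survival estimate.

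If $D$ is bounded, then (K2) gives $\sup_v\mathbb E_v\tau_D\le C/h(\operatorname{diam}D)\le C'/h(R)$. Also $h(R)\le C'h(\delta(x))$. Now apply (3.4) with $q=\Psi(R)$.

For a ball, $\omega(r)=r\wedge1$ and $\operatorname{diam}(D)/R=2$, so all constants depend only on $d$. ∎

*Proof of Theorem 3.* For positive integers $k$ we have $\operatorname{Re}\psi(k\xi)\le k^2\operatorname{Re}\psi(\xi)$. With (1.3), this gives $\operatorname{Re}\psi(\xi)\ge c(|\xi|^2\wedge|\xi|^{\alpha_0})$. So at some time $t_1$, uniform over the class, the density of $X_{t_1}$ is at most $1/(2|D|)$. The Markov property then gives $\sup_v\mathbb E_v\tau_D\le2t_1$.

By (3.4) and Proposition 8(ii), $\mathbb E_x\tau_D\asymp F_1^{n(x)}(\delta(x))$. Part (a) follows from Lemma 9, and part (b) from (2.4) and (4.1). ∎

*Proof of Corollary 5.* The free density satisfies $p(t,x,x')\asymp t^{-d/\alpha}\wedge t|x-x'|^{-d-\alpha}$ [L, §2]. Hence $X$ is $\Lambda$-isotropic, and $\varrho$ is bounded away from $0$ and $1$. Proposition 8(i) and Lemmas 9 and 10 give, for small $t$,
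$$\mathbb P_x(\tau_D>t)\asymp\big(1\wedge\delta(x)^\alpha/t\big)^{\varrho(x)}.$$
The same holds for the dual process $-X$, with exponent $1-\varrho(x)$.

The set $D$ satisfies a uniform interior cone condition, so it is $\kappa$-fat at small scales. For such sets and small $t$, [L, Theorem 1.1] states that
$$p_D(t,x,x')\asymp\mathbb P_x(\tau_D>t)\,p(t,x,x')\,\widehat{\mathbb P}_{x'}(\tau_D>t),$$
where $\widehat{\mathbb P}$ refers to the dual process. ∎

## 5. Proof of Theorem 4

By (3.3) and (3.4), it suffices to prove the two limits with $u^1_{D_\pm}(\delta n)$ in place of $\mathbb E_{\delta n}\tau_D$.

Here $W$ and $Y$ are independent, and $\mathbb P(|W_1|\ge\lambda)\ge c\lambda^{-\alpha}$ for $\lambda\ge1$. Concavity gives $G(r)\ge r\omega(r)/2$. By [CKS1, Theorem 1.1] and scaling, $Y$ killed on leaving $(0,\infty)$ has transition density
$$p_+(t,y,z)\asymp\Big(1\wedge\frac{y^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{z^{\alpha/2}}{\sqrt t}\Big)\Big(t^{-1/\alpha}\wedge\frac t{|y-z|^{1+\alpha}}\Big). \tag{5.1}$$

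### The set $D_+$

Its complement is convex and $G$ is $1$-Lipschitz. Comparison with a supporting half-space, together with (4.1), gives
$$u^1_{D_+}(w+yn)\ge c\,\big(1\wedge(y+G(|w|))\big)^{\alpha/2}\quad\text{on }D_+. \tag{5.2}$$
Start at $\delta n$. By the Lévy system formula and (5.1), the pair $(\tau_H,-Y_{\tau_H})$ has density at $(t,b)$ at least
$$c\int_{b/2}^bp_+(t,\delta,z)\,(z+b)^{-1-\alpha}dz\ge c\,\delta^{\alpha/2}\,t^{-1-1/\alpha}\,b^{-\alpha/2},\qquad\delta,b\le t^{1/\alpha}.$$

By the strong Markov property, $u^1_{D_+}(\delta n)\ge\mathbb E_{\delta n}[e^{-\tau_H}u^1_{D_+}(X_{\tau_H})]$. Put $m_t=t^{1/\alpha}\wedge G(|W_t|)$, and restrict to $\delta^\alpha\le t\le1$ and $b<m_t/2$. Using (5.2),
$$\frac{u^1_{D_+}(\delta n)}{\delta^{\alpha/2}}\ge c\int_{\delta^\alpha}^1\frac{\mathbb Em_t}{t^{1/\alpha}}\,\frac{dt}t\ge c\int_{\delta^\alpha}^1\Theta_\alpha\big(\omega(t^{1/\alpha})\big)\frac{dt}t\longrightarrow\infty.$$

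### The set $D_-$

The function $y^{\alpha/2}$ is invariant for $p_+$. Let $\mathbb Q$ be the corresponding Doob transform. Under $\mathbb Q$, the process $Y$ is conditioned to stay positive and keeps its scaling property, while $W$ is unchanged and independent of $Y$. By [CD, Theorem 1],
$$\mathbb Q_y\big(\inf_tY_t\le b\big)=1-(1-b/y)_+^{\alpha/2}\asymp1\wedge(b/y). \tag{5.3}$$

Fix $L\ge1$. By (5.1), if $y\le Lt^{1/\alpha}$, the $\mathbb Q_y$-density of $t^{-1/\alpha}Y_t$ is comparable to
$$z^\alpha\wedge z^{-1-\alpha/2}, \tag{5.4}$$
with constants depending on $L$. For $y\le L$, $b\le1$ and $T\ge2$, it follows from (5.3) and (5.4) that
$$\mathbb Q_y\Big(\inf_{1\le t\le T}Y_t\le b\Big)\ge\mathbb Q_y\Big(\inf_{t\ge1}Y_t\le b\Big)-\mathbb Q_y\Big(\inf_{t\ge T}Y_t\le b\Big)\ge c_Lb-C_LT^{-1/\alpha}b.$$
Fix $T=T(L)$ so that this is at least $c_Lb/2$.

Let $\Xi=\inf_{1\le t\le T}|W_t|$. For every starting point $w$ and every $\lambda\ge1$, symmetry gives
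$$\mathbb P_w(\Xi\ge\lambda)\ge\tfrac12\,\mathbb P_0(|W_1|\ge2\lambda)\;\mathbb P_0\Big(\sup_{t\le T}|W_t|\le1\Big)\ge c_L\lambda^{-\alpha}.$$

Rescale space by $r$ and time by $r^\alpha$. On $\{\Xi\ge1\}$, take $b=\frac14(1\wedge\Xi\,\omega(r))$, so that $rb<G(r\Xi)$. We conclude that, from any point with $0<y\le Lr$, the process leaves $D_-$ within time $Tr^\alpha$ with $\mathbb Q$-probability at least $c_L\Theta_\alpha(\omega(r))$.

Write $\tau=\tau_{D_-}$, $t_k=(T+1)^{-k}$ and $r_k=t_k^{1/\alpha}$, and fix $t>0$. If $\delta^\alpha\le t_k\le t$, then (5.4) in the case $L=1$ gives $\mathbb Q_{\delta n}(Y_{t_k}>Lr_k)\le CL^{-\alpha/2}$, with $C$ independent of $L$. The Markov property at $t_k$ yields
$$\mathbb Q_{\delta n}(t_k<\tau\le t_{k-1})\ge c_L\,\Theta_\alpha(\omega(r_k))\,\big(\mathbb Q_{\delta n}(\tau>t)-CL^{-\alpha/2}\big).$$
The left sides sum to at most $1$, whereas $\sum_k\Theta_\alpha(\omega(r_k))=\infty$. Letting $\delta\to0$ and then $L\to\infty$ shows that $\mathbb Q_{\delta n}(\tau>t)\to0$.

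Finally, by (K1) and the Markov property,
$$\mathbb P_{\delta n}(\tau>2t)\le Ct^{-1/2}\,\mathbb E_{\delta n}\big[Y_t^{\alpha/2};\,\tau>t\big]=Ct^{-1/2}\,\delta^{\alpha/2}\,\mathbb Q_{\delta n}(\tau>t).$$
Integrate against $2e^{-2t}dt$. Dominated convergence gives $u^1_{D_-}(\delta n)=o(\delta^{\alpha/2})$. ∎
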